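# Well-posedness of the obstacle problem for the generalized Dean–Kawasaki equation with measurable obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the obstacle problem for generalized Dean–Kawasaki equations with one or two random, merely measurable obstacles and integrable initial data. A solution exists if and only if some process with finite reflection fits between the obstacles. This is always the case for an upper obstacle, for a bounded lower obstacle, and for two obstacles strictly separated by a continuous function. The solution is unique and satisfies a pathwise $L^1$-contraction that also controls the total variation of the reflected mass. The coefficients need only satisfy the assumptions of the obstacle-free theory. For a positive continuous upper obstacle we recover the solution of Liu and Zhang. We prove that it is continuous in time, that its obstacle defect measure is zero, and that it satisfies a pointwise Skorokhod condition.

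## 1. Introduction

This paper concerns nonnegative solutions on $Q_T=\mathbb T^d\times[0,T)$ of

$$
du=\Delta\Phi(u)\,dt-\nabla\cdot\big(\sigma(u)\circ dW+g(u)\,dt\big)+d\nu^--d\nu^+,\qquad \psi_-\le u\le\psi_+ . \tag{1.1}
$$

The noise $W$ is white in time and correlated in space. The measure $\nu^+$ removes mass at the upper obstacle, and $\nu^-$ supplies mass at the lower one. The choice $\Phi(r)=r$, $\sigma(r)=\sqrt r$ gives the Dean–Kawasaki equation of fluctuating hydrodynamics.

Fehrman and Gess [FG] proved well-posedness without obstacles. Liu and Zhang [LZ] treated one deterministic continuous obstacle. For a lower obstacle they require in addition that $\sigma$ grow at most linearly. Their formulation evaluates test functions at the obstacle and integrates the result against the reflection measure. This has no meaning for an obstacle defined only almost everywhere. We use a minimality condition instead.

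### 1.1 Main results

Precise definitions are in Section 2. A *kinetic process* solves the equation in (1.1) with an arbitrary finite forcing in place of $\nu^--\nu^+$. It comes with a kinetic measure $q$ and with nondecreasing processes $K^+$ and $K^-$, which record the total mass removed and supplied. It is *admissible* if $\psi_-\le u\le\psi_+$ almost everywhere. A *solution* is an admissible process that minimizes $K=K^++K^-$, at every time, among admissible processes with the same initial datum.

Throughout, Assumptions 2.1 and 2.4 are in force, and $\|\cdot\|$ is the norm of $L^1(\mathbb T^d)$. An *initial datum* is any nonnegative $\mathcal F_0$-measurable $u_0\in L^1(\Omega\times\mathbb T^d)$.

**Theorem 1.1.** *Let $\psi_\pm:\Omega\times Q_T\to[0,\infty]$ be progressively measurable. The following are equivalent.*

*(a) There is an admissible process, for some initial datum.*

*(b) There is a solution for every initial datum.*

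*In this case the solution $(u,q,K_u^+,K_u^-)$ is unique. For every admissible $v$, almost surely for almost every $t$,*

$$
\|(u(t)-v(t))^+\|+K_u^+(t)\le\|(u_0-v_0)^+\|+K_v^+(t), \tag{1.2}
$$

$$
\|(v(t)-u(t))^+\|+K_u^-(t)\le\|(v_0-u_0)^+\|+K_v^-(t). \tag{1.3}
$$

*If $v$ is also a solution, then*

$$
\|u(t)-v(t)\|+\operatorname{Var}_{[0,t]}(K_u^+-K_v^+)+\operatorname{Var}_{[0,t]}(K_u^--K_v^-)\le\|u_0-v_0\|, \tag{1.4}
$$

*with equality for ordered initial data. Finally, $u$ is nondecreasing in $(u_0,\psi_-,\psi_+)$.*

**Theorem 1.2.** *Condition (a) holds in each of the following cases.*

1. *$\psi_-=0$, with $\psi_+$ arbitrary.*
2. *$\psi_-+\epsilon\le h\le\psi_+-\epsilon$ for some $\epsilon>0$ and some deterministic $h\in C(\overline{Q_T})$.*

*The second case includes every bounded lower obstacle when $\psi_+=\infty$.*

Our last theorem concerns continuous obstacles, in the following sense.

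**(C)** The obstacles are deterministic and $\psi_-\in C(\overline{Q_T})$. Either $\psi_+\equiv\infty$, or $\psi_+\in C(\overline{Q_T})$ and $\psi_+>\psi_-$ on $\overline{Q_T}$. Moreover $\psi_-(0)\le u_0\le\psi_+(0)$.

Let $m_u=\delta_0(\xi-u)\Phi'(\xi)|\nabla u|^2$. Under (C), consider the following property of an admissible process.

**(S)** There are adapted random measures $\nu^\pm\ge0$ on $Q_T$ with $\nu^\pm(\mathbb T^d\times[0,t])=K^\pm(t)$, and $\nu^+=0$ if $\psi_+\equiv\infty$, such that

$$
q=q_0+\mathbf 1_{\{\xi<\psi_+\}}\,\nu^+\otimes d\xi+\mathbf 1_{\{\xi>\psi_-\}}\,\nu^-\otimes d\xi,\qquad q_0\ge m_u .
$$

**Theorem 1.3.** *Assume (C), and let $u$ be the solution.*

*(i) Property (S) holds. Almost surely $K^\pm$ are continuous, $K^\pm(0)=0$, and $u\in C([0,T);L^1(\mathbb T^d))$ with $u(0)=u_0$.*

*(ii) Suppose that $\sigma(u)\in L^2(\Omega\times Q_T)$, which is automatic if $\psi_+$ is finite. Then $q_0=m_u$, the measures $\nu^\pm$ are unique, and, in probability,*

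$$
\lim_{r\to0}\int_{Q_T}\frac1{|B_r|}\int_{B_r(x)}\big(|u(y,t)-\psi_\pm(x,t)|\wedge1\big)\,dy\,d\nu^\pm(x,t)=0. \tag{1.5}
$$

*(iii) Every admissible process $v$ with datum $u_0$ that satisfies (S) and $\sigma(v)\in L^2(\Omega\times Q_T)$ is the solution.*

### 1.2 Kinetic characterization of the Skorokhod condition

In [LZ] an upper obstacle contributes $-\delta_0(\xi-\psi)\nu$ to the kinetic equation. This term equals $\partial_\xi(\mathbf 1_{\{\xi<\psi\}}\nu)$, so it can be absorbed into the kinetic measure. The obstacle then disappears from the equation, and the removed mass becomes the boundary value of $q$ at $\xi=0$. In the same way, the supplied mass is the boundary value at $\xi=\infty$. The Skorokhod condition becomes the requirement that these two boundary values be as small as possible.

To construct the minimizer, we run the free equation and enforce the two obstacles at finitely many times. The approximations increase with the number of lower constraints and decrease with the number of upper ones, so their limit could depend on the order of refinement. However, the reflected masses increase with *both* numbers. Their limits therefore commute, and mass balance forces the two iterated limits of the solution to agree.

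### 1.3 Comments on the results and main contributions

- **Scope.** Compared with [LZ], the obstacles may be random, discontinuous and unbounded, and there may be two of them. The datum need not be compatible with them, and the extra hypotheses for a lower obstacle are removed. For one obstacle, (1.2) and (1.3) identify $u$ as the largest subsolution below it or the smallest supersolution above it.

- **Continuous obstacles.** For a positive continuous upper obstacle, Theorem 1.3 and Lemma 2.6 show that our solution is that of [LZ], whose kinetic measure is our $q_0$. The time jumps allowed for in [LZ] do not occur. The identity $q_0=m_u$ shows that the obstacle defect measure introduced there vanishes. Formula (1.5) says that $u=\psi_\pm$ holds $\nu^\pm$-almost everywhere, in the sense of spatial averages.

- **Obstacles with zeros.** The uniqueness statement in [LZ] needs $\psi>0$, because the proof of its Proposition 3.4 uses that a cutoff at zero, evaluated at $\psi$, tends to one. Take $d=1$, $\Phi(r)=r$, $\sigma=g=0$ and $\psi=u_0=|\sin\pi x|$. Then $u=e^{-\pi^2t}u_0$ and $\nu=2\pi e^{-\pi^2t}\delta_0(dx)\,dt$ satisfy [LZ, Definition 2.3]. So does $u\mathbf 1_{\{t<t_0\}}$ for any $t_0\in(0,T)$: stop both measures at $t_0$, add $\|u(t_0)\|\delta_{(0,t_0)}$ to $\nu$, and add $(u(t_0)-\xi)^+\delta_{t_0}$ to the kinetic measure. Theorem 1.1 covers obstacles with zeros.

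- **Limits of the results.** Condition (a) can fail. If $\psi_\pm\equiv1$, $\sigma(1)\neq0$ and the noise is not constant in space, the forcing would have to cancel a nontrivial Brownian martingale. We do not consider forcing of infinite variation. For measurable obstacles the reflection is described by $q$ and $K^\pm$, and we prove (1.5) only under the hypotheses of Theorem 1.3(ii).

### 1.4 Overview of the literature

Obstacle problems for quasilinear SPDEs were studied by potential theory in [DMZ]. For degenerate equations, [LT] imposes a structural condition on the obstacle. Du and Liu [DL] introduced the substitution of the obstacle for the solution in the reflection term. This idea also underlies [LZ], the later work [LZ2] on first-order stochastic conservation laws, and [L] on deterministic doubly nonlinear equations. All of these four papers assume a continuous obstacle. The last also proves minimality among supersolutions.

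Extremal solutions for irregular parabolic obstacles go back to [MP, P]. Two measurable obstacles were treated for backward SDEs in [PX], and for deterministic semilinear equations in [KR], under separation conditions. Our condition (a) is the analogue of Mokobodzki's condition in that theory; see [CK], where a two-parameter monotone penalization also appears.

Minimality of the pushing term is a classical property of the one-dimensional Skorokhod map, and it resembles the least action principle for sandpiles [FLP]. Projection at discrete times goes back to Moreau [M]. Our doubling of variables is adapted from [FG], and the treatment of one-sided time limits follows [DV, LZ].

### 1.5 Organization of the paper

Section 2 contains the assumptions and definitions. Section 3 proves the comparison principle. Theorems 1.1 and 1.2 are proved in Section 4, and Theorem 1.3 in Section 5. The Appendix contains two auxiliary lemmas.

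## 2. Preliminaries

### 2.1 The assumptions on the noise and the coefficients

The torus has volume one, and the filtration $(\mathcal F_t)$ satisfies the usual conditions. Let $W=\sum_kf_kB^k$, with $f_k\in C^1(\mathbb T^d)$ and independent $d$-dimensional Brownian motions $B^k$. Put

$$
F_1=\sum_kf_k^2,\qquad F_2=\sum_kf_k\nabla f_k,\qquad F_3=\sum_k|\nabla f_k|^2,\qquad \sigma^*(r)=\sup_{[0,r]}|\sigma| .
$$

**Assumption 2.1.**

1. $F_1,F_2,F_3$ are continuous and $\nabla\cdot F_2$ is bounded.
2. $\Phi,\sigma,g$ are continuous on $[0,\infty)$ and $\Phi(0)=0$. On $(0,\infty)$ we have $\Phi,\sigma\in C^{1,1}_{\rm loc}$, $g\in C^1$ and $\Phi'>0$.
3. $\limsup_{r\downarrow0}\sigma^2(r)/r<\infty$. Either $(\sigma\sigma')(0+)=0$ or $\nabla\cdot F_2=0$.
4. $\sigma^*(r)^2\le C(1+r+\sigma^2(r))$.

By item 4, an integrable $u$ with $\sigma(u)\in L^2$ also has $\sigma^*(u)\in L^2$.

### 2.2 The kinetic formulation of the obstacle problem

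Write $\chi_r(\xi)=\mathbf 1_{\{0<\xi<r\}}$, and let $\langle\cdot,\cdot\rangle$ denote integration over $\mathbb T^d\times(0,\infty)$. Set

$$
Z_u^k=\nabla(\sigma(u)f_k),\qquad J_u=\Phi'(u)\nabla u+\tfrac12\sum_kf_k\sigma'(u)Z_u^k,\qquad R_u=\tfrac12\sum_k\sigma(u)\nabla f_k\cdot Z_u^k .
$$

These are used only where $u$ lies in a compact subset of $(0,\infty)$.

Let $\mathcal D$ be the space of smooth $\phi(x,\xi)$ whose full gradient has compact support in $\mathbb T^d\times(0,\infty)$. Such a function equals a constant $\phi(0)$ for small $\xi$ and a constant $\phi(\infty)$ for large $\xi$. Define

$$
D_u(\phi)=\int\Big(-J_u\cdot(\nabla_x\phi)(x,u)+R_u\,(\partial_\xi\phi)(x,u)+g(u)\cdot\nabla[\phi(x,u)]\Big)dx,
$$

$$
H_u^k(\phi)=\int f_k\,\sigma(u)\nabla[\phi(x,u)]\,dx .
$$

If $\phi$ has compact support, the $g$-term equals $-\int\phi(x,u)g'(u)\cdot\nabla u$, and $H_u^k(\phi)=-\int\phi(x,u)Z_u^k$.

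For a vector field $b$ with compact support in $\xi\in(0,\infty)$,

$$
\int b(x,u)\cdot\nabla u\,dx=-\int\!\!\int_0^u\nabla_x\cdot b(x,\xi)\,d\xi\,dx. \tag{2.1}
$$

It follows that $D_u(\phi)\in\mathbb R$ and $(H_u^k(\phi))_k\in\ell^2$ are bounded uniformly in $u$. They are also continuous under almost everywhere convergence of $u$.

**Definition 2.2.** A *kinetic process* with datum $u_0$ is a quadruple $(u,q,K^+,K^-)$ with the following properties.

1. The function $u\in L^1(\Omega\times Q_T)$ is nonnegative and progressively measurable. For every $n$, $(u\wedge n)\vee n^{-1}\in L^2(\Omega\times(0,T);H^1(\mathbb T^d))$.
2. The measure $q$ is an adapted random Radon measure on $\mathbb T^d\times(0,\infty)\times[0,T)$, and $q\ge m_u$.
3. The processes $K^\pm$ are adapted, right-continuous and nondecreasing, with $K^\pm(0-)=0$ and $\mathbb EK^\pm(T-)<\infty$.
4. For every $\phi\in\mathcal D$ and almost every $(\omega,t)$,

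$$
\begin{aligned}
\langle\chi_{u(t)},\phi\rangle=\langle\chi_{u_0},\phi\rangle&+\int_0^tD_u(\phi)\,ds+\sum_k\int_0^tH_u^k(\phi)\cdot dB^k\\
&-\int_{[0,t]}\partial_\xi\phi\,dq-\phi(0)K^+(t)+\phi(\infty)K^-(t).
\end{aligned} \tag{2.2}
$$

Here and below, only the time domain of an integral against a measure is displayed. The definition applies equally on $[s,T)$. The choice $\phi=1$ gives the mass balance

$$
\|u(t)\|=\|u_0\|+K^-(t)-K^+(t). \tag{2.3}
$$

**Definition 2.3.** A kinetic process is *admissible* if $\psi_-\le u\le\psi_+$ almost everywhere on $\Omega\times Q_T$. It is a *solution* if it is admissible and, for every admissible $v$ with the same datum, almost surely $K_u(t)\le K_v(t)$ for all $t$. Here $K=K^++K^-$.

The only existence result we import is the following.

**Assumption 2.4.** For every $s<T$ and every bounded $\mathcal F_s$-measurable $w\ge0$, the obstacle-free equation on $[s,T]$ has a stochastic kinetic solution with datum $w$ in the sense of [FG].

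What we use of this notion is as follows. The solution $u$ has continuous paths in $L^1$ and constant mass, and $\sigma(u)\in L^2(\Omega\times Q_T)$. It satisfies items 1 and 2 of Definition 2.2, and (2.2) for compactly supported $\phi$. Finally, $\liminf_N\mathbb E\,q(\{N\le\xi\le N+1\})=0$.

By [FG, Theorem 1.1 and Section 5], Assumption 2.4 holds under Assumptions 4.1 and 5.2 of that paper. These are Assumptions 3.1 and 4.4 of [LZ]. Thus all our hypotheses on the coefficients are implied by those of the main theorem of [LZ].

Call $t$ *good* if $u(t)\in L^1(\Omega\times\mathbb T^d)$ and (2.2) holds at $t$ almost surely for all $\phi$. Almost every $t$ is good. We also count $0-$ as a good time, with $u(0-)=u_0$, and write $K(s,t]=K(t)-K(s)$.

If $\phi(\infty)=0$, the right side of (2.2) is càdlàg and the left side is a weak-$*$ continuous functional of $\chi_{u(t)}$. Hence $\chi_u$ has a weak-$*$ càdlàg version $\hat\chi_u(t)$. This version takes values in $[0,1]$, is nonincreasing in $\xi$, and equals $\chi_{u(t)}$ at good times. It satisfies (2.2) at all times whenever $\phi(\infty)=0$. We set $\hat\chi_u(0-)=\chi_{u_0}$.

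If $\phi=\phi(\xi)$, then by (2.1) the $ds$ and $dB$ terms of (2.2) over $[s,t]$ add up to $\mathcal R(\phi';u)$, where

$$
\begin{aligned}
\mathcal R(\vartheta;u)={}&\frac12\int_s^t\!\!\int\Big(F_3\,\vartheta(u)\sigma^2(u)-(\nabla\cdot F_2)\int_0^u\vartheta\sigma\sigma'\Big)\\
&-\sum_k\int_s^t\Big(\int\nabla f_k\int_0^u\vartheta\sigma\Big)\cdot dB^k .
\end{aligned} \tag{2.4}
$$

Fix a smooth nondecreasing $\varphi$ with $\varphi=0$ on $(-\infty,1/2]$ and $\varphi=1$ on $[1,\infty)$. Put $\varphi_\beta(\xi)=\varphi(\xi/\beta)$ and $\zeta_N(\xi)=1-\varphi(\xi-N)$.

**Lemma 2.5 (Boundary values).** *For a kinetic process the following limits hold in $L^1(\Omega)$.*

*(a) For all $s\le t$, $\int_{(s,t]}\varphi_\beta'\,dq\to K^+(s,t]$ as $\beta\to0$.*

*(b) If $\sigma(u)\in L^2(\Omega\times Q_T)$ and $t$ is good, then $\int_{[0,t]}|\zeta_N'|\,dq\to K^-(t)$ as $N\to\infty$.*

*Proof.* Use (2.2) with $\phi=1-\varphi_\beta$ and with $\phi=1-\zeta_N$. The terms containing $\chi$ tend to zero. So do the terms $\mathcal R$, by Lemma A.1. ∎

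Under (S), the last three terms of (2.2) equal

$$
-\int_{[0,t]}\partial_\xi\phi\,dq_0-\int_{[0,t]}\phi(x,\psi_+)\,d\nu^++\int_{[0,t]}\phi(x,\psi_-)\,d\nu^- . \tag{2.5}
$$

For one obstacle, this is the form used in [LZ].

**Lemma 2.6.** *The solutions in Assumption 2.4 are kinetic processes with $K^\pm=0$. Under (C), a solution in the sense of [LZ] is an admissible process satisfying (S), with $q_0$ equal to its kinetic measure.*

*Proof.* For constant $\phi$, (2.2) is the mass balance, which is part of both definitions. So let $\phi(0)=0$, and test the given equation with $\phi\zeta_N$. For large $N$ this function equals $\phi-\phi(\infty)(1-\zeta_N)$. The resulting identity differs from (2.2) by multiples of three kinds of terms: $\langle\chi,1-\zeta_N\rangle$, $\mathcal R(\zeta_N';u)$, and the integral of $\zeta_N'$ against the given kinetic measure. All tend to zero along a subsequence, by integrability, Lemma A.1, and the vanishing of the kinetic measure at infinity. ∎

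## 3. Comparison of kinetic processes

For kinetic processes $u,v$ put $E(t)=\langle\hat\chi_u(t),1-\hat\chi_v(t)\rangle$. At times that are good for both, $E(t)=\|(u(t)-v(t))^+\|$. No integrability of $\sigma(v)$ is assumed below.

**Proposition 3.1.** *Let $u,v$ be kinetic processes with $\sigma(u)\in L^2(\Omega\times Q_T)$, and let $s\le t$, where $s=0-$ is allowed.*

*(i) If $K_u^-=0$, then $E(t)\le E(s)+K_v^+(s,t]$ almost surely.*

*(ii) If (C) holds for both data, and $u,v$ are admissible and satisfy (S), then $E(t)\le E(s)$ almost surely.*

*Proof.* **Step 1: doubling the variables.** Let $\theta=\varphi_\beta\zeta_N$ with $\beta<1\le N$, and let $\delta<\beta/8$. Let $\rho=\rho_\varsigma$ be a standard even mollifier on $\mathbb T^d$. Let $\kappa_\delta\le C/\delta$ be a smooth probability density supported in $(\delta,2\delta)$. Put $G(\xi,\eta)=\theta(\xi)\kappa_\delta(\xi-\eta)$ and

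$$
E^{\varsigma,\delta}(t)=\int\rho(x-y)G(\xi,\eta)\,\hat\chi_u(t,x,\xi)\,(1-\hat\chi_v(t,y,\eta))\,dx\,dy\,d\xi\,d\eta .
$$

Define

$$
\phi_1(x,\xi)=\int\rho\,G\,(1-\hat\chi_v(t))\,dy\,d\eta,\qquad \phi_2(y,\eta)=-\int\rho\,G\,\hat\chi_u(t-)\,dx\,d\xi .
$$

In double integrals we write $u=u(x)$ and $v=v(y)$. The product rule for càdlàg semimartingales gives

$$
\begin{aligned}
dE^{\varsigma,\delta}={}&\Big(D_u(\phi_1)+D_v(\phi_2)-\sum_k\iint\rho\,G(u,v)\,Z_u^k\cdot Z_v^k\Big)dt\\
&+\sum_k\big(H_u^k(\phi_1)+H_v^k(\phi_2)\big)\cdot dB^k-\partial_\xi\phi_1\,dq_u-\partial_\eta\phi_2\,dq_v .
\end{aligned} \tag{3.1}
$$

To justify this, first replace $\rho G$ by a product of compactly supported functions of $(x,\xi)$ and $(y,\eta)$. Then approximate $\rho G$ in $C^2$ by finite sums of such products. Taking the right limit in $\phi_1$ and the left limit in $\phi_2$ accounts for simultaneous jumps.

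For almost every time,

$$
\nabla_x\phi_1=-\int\rho\,G(\xi,v)\nabla v\,dy,\qquad \nabla_y\phi_2=-\int\rho\,G(u,\eta)\nabla u\,dx .
$$

**Step 2: the kinetic measures.** We have $(\partial_\xi+\partial_\eta)G=\theta'(\xi)\kappa_\delta(\xi-\eta)$. Hence $\partial_\xi\phi_1=P_1+Q_1$ and $\partial_\eta\phi_2=P_2+Q_2$, where

$$
P_1=-\int\rho\,\partial_\eta G\,(1-\hat\chi_v(t)),\qquad Q_1=\theta'(\xi)\int\rho\,\kappa_\delta\,(1-\hat\chi_v(t)),
$$

$$
P_2=\int\rho\,\partial_\xi G\,\hat\chi_u(t-),\qquad Q_2=-\int\rho\,\kappa_\delta\,\theta'(\xi)\,\hat\chi_u(t-).
$$

Since $\hat\chi$ is nonincreasing in the level, $P_1,P_2\ge0$. For almost every time, $P_1=\int\rho\,G(\xi,v)\,dy$ and $P_2=\int\rho\,G(u,\eta)\,dx$.

Now use $q_u\ge m_u$ and $q_v\ge m_v$. The last two terms of (3.1), integrated over $(s,t]$, are at most

$$
\begin{aligned}
&-\int_s^t\!\!\iint\rho\,G(u,v)\big(\Phi'(u)|\nabla u|^2+\Phi'(v)|\nabla v|^2\big)\\
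&\qquad+\int_{(s,t]}|\zeta_N'|\,dq_u+\int_{(s,t]}\Big(\int\kappa_\delta(\xi-\eta)\varphi_\beta'(\xi)\,d\xi\Big)dq_v .
\end{aligned}
$$

The last integral tends to $\int_{(s,t]}\varphi_\beta'\,dq_v$ as $\delta\to0$.

**Step 3: the limits $\varsigma\to0$ and $\delta\to0$.** Every $dt$ or $dB$ integrand is a sum of bounded continuous functions of $(u,v)$ times square-integrable functions of $x$ and of $y$. By continuity of translations, we may let $\varsigma\to0$ and set $y=x$. The terms carrying the factor $G(u,v)$ then add up to $\int_s^t\!\int G(u,v)A$, where

$$
A=J_u\cdot\nabla v+J_v\cdot\nabla u+R_u+R_v-\sum_kZ_u^k\cdot Z_v^k-\Phi'(u)|\nabla u|^2-\Phi'(v)|\nabla v|^2 .
$$

Evaluate all the coefficients $\Phi',\sigma,\sigma'$ at $u$, leaving the gradients unchanged. The noise terms then cancel, and $A$ becomes $-\Phi'(u)|\nabla u-\nabla v|^2\le0$. These coefficients are locally Lipschitz, so

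$$
G(u,v)A\le C_\theta\,\mathbf 1_{\{\delta<u-v<2\delta\}}\,\mathbf 1_{\{\beta/4\le u,v\le N+1\}}\big(1+|\nabla u|^2+|\nabla v|^2\big).
$$

The integral of the right side tends to zero with $\delta$, by dominated convergence.

In the remaining terms, the functions $\phi_1(x,u)$, $\phi_2(x,v)$, $Q_1(x,u)$, $Q_2(x,v)$ converge boundedly to $\mathbf 1_{\{u>v\}}$ times $\theta(u)$, $-\theta(v)$, $\theta'(u)$, $-\theta'(v)$, respectively. These terms therefore converge in probability to

$$
\begin{aligned}
&\int_s^t\!\!\int_{\{u>v\}}\Big(\theta'(u)R_u-\theta'(v)R_v-\theta(u)g'(u)\cdot\nabla u+\theta(v)g'(v)\cdot\nabla v\Big)\\
&\qquad-\sum_k\int_s^t\Big(\int_{\{u>v\}}\big(\theta(u)Z_u^k-\theta(v)Z_v^k\big)\Big)\cdot dB^k .
\end{aligned}
$$

By the chain rule for $u\wedge v$ and (2.4), this equals $\mathcal R(\theta';u)-\mathcal R(\theta';u\wedge v)$. We have proved

$$
\langle\theta\hat\chi_u,1-\hat\chi_v\rangle\Big|_s^t\le\int_{(s,t]}|\zeta_N'|\,dq_u+\int_{(s,t]}\varphi_\beta'\,dq_v+\mathcal R(\theta';u)-\mathcal R(\theta';u\wedge v). \tag{3.2}
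$$

**Step 4: proof of (i).** Let $\beta\to0$ and $N\to\infty$. Both terms $\mathcal R$ vanish by Lemma A.1, since $\sigma^*(u\wedge v)\le\sigma^*(u)$. Lemma 2.5(b), applied at a good time larger than $t$, shows that the first integral tends to zero. By Lemma 2.5(a), the second tends to $K_v^+(s,t]$.

**Step 5: proof of (ii).** Write $q_u=q_u'+\mathbf 1_{\{\xi>\psi_-\}}\nu_u^-$ and $q_v=q_v'+\mathbf 1_{\{\eta<\psi_+\}}\nu_v^+$. Then $q_u'\ge m_u$ and $q_v'\ge m_v$. The two parts split off contribute

$$
\int\phi_1(x,\psi_-)\,d\nu_u^--\int\phi_2(y,\psi_+)\,d\nu_v^+
$$

to (3.1). Take $\varsigma$ so small that the obstacles oscillate by less than $\delta$ on spatial balls of radius $\varsigma$. The first integrand involves only levels $\eta<\psi_-(x,t)-\delta<\psi_-(y,t)$, where $\hat\chi_v(t)=1$. The second involves only levels $\xi>\psi_+(y,t)+\delta>\psi_+(x,t)$, where $\hat\chi_u(t-)=0$. Both integrands therefore vanish.

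Thus (3.2) holds with $q_u',q_v'$ in place of $q_u,q_v$. For large $N$ and small $\beta$, the parts split off account for exactly $K_u^-$ and $K_v^+$ in Lemma 2.5. Hence both integrals in (3.2) now tend to zero. ∎

**Corollary 3.2 (The free flow).** *For every nonnegative $\mathcal F_s$-measurable $w\in L^1(\Omega\times\mathbb T^d)$ there is a kinetic process $t\mapsto S_{s,t}w$ with datum $w$, continuous paths in $L^1$, and $K^\pm=0$. The maps $S_{s,t}$ preserve order and mass, are pathwise $L^1$-contractions, and satisfy $S_{s,t}S_{r,s}=S_{r,t}$. For every kinetic process $v$ and all $s\le t$, almost surely,*

$$
\langle\chi_{S_{s,t}w},1-\hat\chi_v(t)\rangle\le\langle\chi_w,1-\hat\chi_v(s)\rangle+K_v^+(s,t]. \tag{3.3}
$$

*If $s$ and $t$ are good for $v$, then*

$$
\|v(t)-S_{s,t}v(s)\|\le K_v(s,t]. \tag{3.4}
$$

*The value $s=0-$ is allowed, with $S_{0-,t}=S_{0,t}$.*

*Proof.* For bounded $w$, use Assumption 2.4. Lemma 2.6 and Proposition 3.1(i) give (3.3). In particular $\|(S_{s,t}w-S_{s,t}w')^+\|\le\|(w-w')^+\|$.

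Hence $S_{s,\cdot}$ extends by continuity to integrable data, with values in $L^1(\Omega;C([s,T];L^1))$. Inequality (3.3) persists, and the extension is a kinetic process by Lemma A.2.

With $w=v(s)$, (3.3) reads $\|(S_{s,t}v(s)-v(t))^+\|\le K_v^+(s,t]$. By (2.3), the negative part then has norm at most $K_v^-(s,t]$. This proves (3.4). The flow property is (3.4) for $v=S_{r,\cdot}w$. ∎

## 4. Existence and uniqueness of solutions

We may assume that $\psi_-\le\psi_+$ almost everywhere and that $\psi_-\in L^1(\Omega\times Q_T)$. Both facts follow from (a), and also from either hypothesis of Theorem 1.2.

The map $\Psi(t)=(\arctan\psi_-(t),\arctan\psi_+(t))$ is bounded and Bochner measurable, with values in $L^1(\Omega\times\mathbb T^d)^2$. Choose a set $\Lambda\subset(0,T)$ of full measure, consisting of Lebesgue points of $\Psi$, such that $\Psi(\Lambda)$ is separable. We also require that $\psi_-(t)$ be integrable and $\psi_-(t)\le\psi_+(t)$ for $t\in\Lambda$.

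Choose distinct $t_i\in\Lambda$ such that the points $(t_i,\Psi(t_i))$ are dense in the graph of $\Psi|_\Lambda$. This choice has two consequences.

- Every $t\in\Lambda$ is the limit of a subsequence of times $t_i>t$ along which $\Psi(t_i)\to\Psi(t)$.
- For every admissible $v$ and every $i$, almost surely,

$$
\chi_{\psi_-(t_i)}\le\hat\chi_v(t_i)\le\chi_{\psi_+(t_i)} . \tag{4.1}
$$

For (4.1), average $\chi_{\psi_-}\le\chi_v\le\chi_{\psi_+}$ over $(t_i,t_i+\epsilon)$ and let $\epsilon\to0$. The outer averages converge because $\int|\chi_r-\chi_{r'}|(1+\xi^2)^{-1}d\xi=|\arctan r-\arctan r'|$.

For $j,l\in\mathbb N$, define a càdlàg process $u^{j,l}$ as follows. It starts from $u_0$ and follows the free flow, except at the times $t_i$ with $i\le j\vee l$. At such a time, with $w=u^{j,l}(t_i-)$, set

$$
u^{j,l}(t_i)=w+\mathbf 1_{\{i\le j\}}(\psi_-(t_i)-w)^+-\mathbf 1_{\{i\le l\}}(w-\psi_+(t_i))^+ . \tag{4.2}
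$$

Let $K^{-,j,l}(t)$ and $K^{+,j,l}(t)$ be the total masses added and removed up to time $t$.

The process $u^{j,l}$ is a kinetic process for which all times are good. Indeed, the jump of $\langle\chi,\phi\rangle$ at $t_i$ is $\int\!\int_w^{u^{j,l}(t_i)}\phi\,d\xi\,dx$. Integration by parts in $\xi$ shows that (2.2) holds once we add to the free kinetic measure, at time $t_i$, the density

$$
\mathbf 1_{\{i\le l\}}\big(w-\xi\vee\psi_+(t_i)\big)^++\mathbf 1_{\{i\le j\}}\big(\xi\wedge\psi_-(t_i)-w\big)^+ . \tag{4.3}
$$

**Lemma 4.1 (Monotonicity).** *The function $u^{j,l}(t)$ is nondecreasing in $j$ and nonincreasing in $l$. Both $K^{+,j,l}(t)$ and $K^{-,j,l}(t)$ are nondecreasing in $j$ and in $l$.*

*Proof.* The free flow preserves order. The map (4.2) is nondecreasing in $w$ and $j$, and nonincreasing in $l$. This proves the first assertion.

It follows that

$$
K^{+,j,l}(t)=\sum_{i\le l,\ t_i\le t}\|(u^{j,l}(t_i-)-\psi_+(t_i))^+\|
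$$

is nondecreasing in $j$. In the same way $K^{-,j,l}$ is nondecreasing in $l$. The two remaining assertions follow from the mass balance, written as

$$
K^{-,j,l}=K^{+,j,l}+\|u^{j,l}\|-\|u_0\|,\qquad K^{+,j,l}=K^{-,j,l}-\|u^{j,l}\|+\|u_0\| .\qquad∎
$$

**Lemma 4.2 (Least action).** *Let $v$ be admissible. Then (1.2) and (1.3) hold with $u^{j,l}$ in place of $u$, at every good time of $v$.*

*Proof.* Consider $\langle\chi_{u^{j,l}(t)},1-\hat\chi_v(t)\rangle$. Along each stretch of free flow, (3.3) bounds its increase by that of $K_v^+$.

Now consider a jump (4.2). An upward jump changes $\chi_{u^{j,l}}$ only at levels below $\psi_-(t_i)$. There $1-\hat\chi_v(t_i)=0$ by (4.1), so the quantity is unchanged. A downward jump changes $\chi_{u^{j,l}}$ only at levels above $\psi_+(t_i)$. There $1-\hat\chi_v(t_i)=1$, so the quantity decreases by exactly the mass removed.

Summing gives (1.2). Adding the difference of the two mass balances (2.3) gives (1.3). ∎

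**Proposition 4.3.** *Suppose that $\sup_{j,l}\mathbb E(K^{+,j,l}+K^{-,j,l})(T-)<\infty$, and put $u^n=u^{n,n}$. Then $u^n(t)\to u(t)$ in $L^1(\Omega\times\mathbb T^d)$ for every $t$, and $K^{\pm,n,n}\to K^\pm$ almost everywhere on $\Omega\times[0,T)$. The limit is an admissible process with datum $u_0$.*

*Proof.* Put $\tilde K^\pm(t)=\sup_{j,l}K^{\pm,j,l}(t)$. By Lemma 4.1 this is the limit along the diagonal and also both iterated limits. Let $K^\pm(t)=\tilde K^\pm(t+)$.

Set $u^{j,\infty}=\inf_lu^{j,l}$ and $u^{\infty,l}=\sup_ju^{j,l}$. These functions are integrable, since $\|u^{j,l}(t)\|\le\|u_0\|+\tilde K^-(T-)$. We have

$$
\underline u:=\sup_ju^{j,\infty}\le\inf_lu^{\infty,l}=:\overline u .
$$

Take the two iterated limits in the mass balance. By monotone convergence,

$$
\|\underline u(t)\|=\|u_0\|+\tilde K^-(t)-\tilde K^+(t)=\|\overline u(t)\| .
$$

Hence $\underline u(t)=\overline u(t)=:u(t)$. Since $u^{n,\infty}\le u^n\le u^{\infty,n}$, we obtain $u^n(t)\to u(t)$ in $L^1(\Omega\times\mathbb T^d)$. The convergence also holds in $L^1(\Omega\times Q_T)$, so $u$ is a kinetic process by Lemma A.2.

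It remains to check the constraint. By construction, $\psi_-(t_i)\le u(t_i)\le\psi_+(t_i)$ for every $i$. Let $k(t)=\mathbb E(\tilde K^++\tilde K^-)(t)$. Applying (3.4) to $u^n$ and passing to the limit gives

$$
\mathbb E\|u(t')-S_{t,t'}u(t)\|\le k(t')-k(t),\qquad t\le t' .
$$

So $u$ is right-continuous in $L^1(\Omega\times\mathbb T^d)$ at every continuity point $t$ of $k$. If such a point lies in $\Lambda$, let $t_i\downarrow t$ with $\Psi(t_i)\to\Psi(t)$. We obtain $\psi_-(t)\le u(t)\le\psi_+(t)$. This covers almost every $t$. ∎

**Proof of Theorem 1.1.** Clearly (b) implies (a). Assume (a), and let $u_0$ be any datum.

*Existence.* Lemma 4.2 supplies the hypothesis of Proposition 4.3. Let $u$ be the resulting admissible process. Passing to the limit in Lemma 4.2 proves (1.2) and (1.3) for every admissible $v$. If $v_0=u_0$, their sum is

$$
\|u(t)-v(t)\|+K_u(t)\le K_v(t). \tag{4.4}
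$$

By right-continuity, $K_u\le K_v$ at all times. So $u$ is a solution.

*Uniqueness.* If $v$ is another solution, then $K_v\le K_u$, and (4.4) gives $v=u$. Also $K_u^\pm\le K_v^\pm$ by (1.2) and (1.3). The sums agree, so $K_v^\pm=K_u^\pm$.

Suppose that $q$ and $q'$ are two kinetic measures for this solution. By (2.2), $q-q'=\mu\otimes d\xi$ for an adapted signed measure $\mu$ on $Q_T$. Let $a(t)$ be the mass of the positive part of $\mu$ up to time $t$. Then $q\wedge q'\ge m_u$, and (2.2) holds for $(u,\,q\wedge q',\,K^+-a,\,K^--a)$. The proof of (1.2) did not use the monotonicity of $K_v^\pm$, so it applies to this quadruple. It gives $K^+\le K^+-a$, whence $a=0$. By symmetry $q=q'$.

*Comparison.* Given two sets of obstacles, choose the times $t_i$ for the joint map $\Psi$. The scheme is nondecreasing in $(u_0,\psi_-,\psi_+)$, and so is its limit.

*Contraction.* Let the obstacles agree and let $u_0\le v_0$. Then $u^n\le v^n$. At each $t_i$, the process $v^n$ loses at least as much mass as $u^n$ and gains at most as much. Hence $K_v^+-K_u^+$ and $K_u^--K_v^-$ are nondecreasing on $[0-,T)$, and (2.3) gives (1.4) with equality. For general data, compare both solutions with the one starting from $u_0\wedge v_0$ and use the triangle inequality. ∎

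**Proof of Theorem 1.2.** In case 1, the process $v=0$ with $q=0$ and $K^\pm=0$ is admissible.

In case 2, halve $\epsilon$. Then $[0,T)$ splits into finitely many intervals $[s,s')$, on each of which the separation holds with a smooth time-independent function $h\ge\epsilon$. It also holds at the times $t_i$ in the interval, since these are Lebesgue points.

Let $\gamma$ be smooth and nondecreasing, with $\gamma(r)=\pm1$ for $\pm r\ge\epsilon/2$. Then $\phi(x,\xi)=\gamma(\xi-h(x))$ belongs to $\mathcal D$. Along the free flow, the kinetic measure contributes a nonpositive amount to $\langle\chi_{u^{j,l}},\phi\rangle$, and $D(\phi)$ and $H(\phi)$ are bounded. Each jump (4.2) lowers $\langle\chi_{u^{j,l}},\phi\rangle$ by exactly the mass added plus the mass removed. Moreover $-C\le\langle\chi_w,\phi\rangle\le\|w\|$ for every $w\ge0$.

Writing $K^{j,l}=K^{+,j,l}+K^{-,j,l}$, we conclude that

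$$
\mathbb E\big(K^{j,l}(s'-)-K^{j,l}(s-)\big)\le C+\mathbb E\|u^{j,l}(s-)\|\le C+\mathbb E\|u_0\|+\mathbb EK^{j,l}(s-),
$$

with $C$ independent of $j$ and $l$. Induction over the intervals verifies the hypothesis of Proposition 4.3. That proposition provides an admissible process. ∎

## 5. Continuous obstacles

**Proof of Theorem 1.3.** The solution exists by Theorem 1.2.

**Step 1: the solution satisfies (S).** Let $\nu^{+,n}$ and $\nu^{-,n}$ be the measures on $Q_T$ formed by the downward and upward jumps of $u^n$. The density (4.3) is at least

$$
\mathbf 1_{\{\xi<\psi_+\}}(w-\psi_+)^++\mathbf 1_{\{\xi>\psi_-\}}(\psi_--w)^+ .
$$

So $u^n$ has the decomposition in (S), with some $q_0^n\ge m_{u^n}$.

In the proof of Lemma A.2, apply Komlós' theorem to $q_0^n$ and $\nu^{\pm,n}$ simultaneously. The limits satisfy $q_0\ge m_u$, and $\nu^\pm$ have time marginals $dK^\pm$. The decomposition passes to the limit, because $\int_0^{\psi_+}\gamma\,d\xi$ and $\int_{\psi_-}^\infty\gamma\,d\xi$ are continuous in $(x,t)$ for every continuous compactly supported $\gamma$.

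In Steps 2 and 3, $u$ is any admissible process satisfying (S).

**Step 2: continuity in time.** By (2.5), almost surely, for every $t$ and every $\phi\in\mathcal D$ that is nondecreasing in $\xi$ and has $\phi(\infty)=0$,

$$
\langle\hat\chi_u(t)-\hat\chi_u(t-),\phi\rangle\le-\int_{\{t\}}\phi(x,\psi_+)\,d\nu^++\int_{\{t\}}\phi(x,\psi_-)\,d\nu^- .
$$

If $\psi_+$ is finite, then $u$ is bounded and the restriction on $\phi(\infty)$ is unnecessary. The function $\hat\chi_u(t)-\hat\chi_u(t-)$ is bounded by one and vanishes outside $\{\psi_-(t)\le\xi\le\psi_+(t)\}$. This includes $t=0$, by (C).

Let $\epsilon<\min(\psi_+-\psi_-)$. Choose $\phi$ equal to $-1$ for $\xi\le\psi_-(x,t)$ and to $0$ for $\xi\ge\psi_-(x,t)+\epsilon$. This gives $\nu^-(\mathbb T^d\times\{t\})\le\epsilon$. If $\psi_+$ is finite, next choose $\phi$ equal to $0$ for $\xi\le\psi_+(x,t)-\epsilon$ and to $1$ for $\xi\ge\psi_+(x,t)$. This gives $\nu^+(\mathbb T^d\times\{t\})\le\epsilon$. Hence $K^\pm$ are continuous and $K^\pm(0)=0$.

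Partition $[0,T)$ by good times $0-=r_0<r_1<\cdots$, and put $u^\pi(t)=S_{r_i,t}u(r_i)$ on $[r_i,r_{i+1})$. By (3.4), both $\operatorname{ess\,sup}_t\|u(t)-u^\pi(t)\|$ and the jumps of $u^\pi$ are bounded by the largest increment of $K$ over the partition. This tends to zero with the mesh. So the paths $u^\pi$ converge uniformly to a continuous version of $u$ that starts at $u_0$. This proves (i).

**Step 3: there is no defect.** Assume that $\sigma(u)\in L^2(\Omega\times Q_T)$, and fix $t<T$. All integrals against measures are over $[0,t]$. For small $\beta$ and large $N$, (S) gives

$$
\int\varphi_\beta'\,dq=\int\varphi_\beta'\,dq_0+K^+(t)+\int(1-\varphi_\beta(\psi_-))\,d\nu^-,\qquad \int|\zeta_N'|\,dq=\int|\zeta_N'|\,dq_0+K^-(t).
$$

Put $\theta=\varphi_\beta\zeta_N$. Lemma 2.5 shows that, in probability as $\beta\to0$ and $N\to\infty$,

$$
\int|\theta'|\,dq_0+\int(1-\theta(\psi_-))\,d\nu^-\to0 . \tag{5.1}
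$$

Let $M$ exceed the maxima of the finite obstacles by at least one, and let $N>M$. Choose a smooth bounded $b:[0,\infty)\to[0,\infty)$ with $b'>0$ and $b(r)=r$ on $[0,M]$. Let $\mathsf b$ be its primitive with $\mathsf b(0)=0$. Put

$$
\Theta(r)=\int_0^r\theta,\qquad U=\Theta(u),\qquad U^\varsigma=\rho_\varsigma*U,\qquad b^\varsigma=\rho_\varsigma*b(U^\varsigma).
$$

For each $x$, the process $U^\varsigma(x,\cdot)=\langle\chi_u,\rho_\varsigma(x-\cdot)\theta\rangle$ is a continuous semimartingale, by Step 2. Apply Itô's formula to $\mathsf b(U^\varsigma)$ and integrate in $x$. The increment of $\int\mathsf b(U^\varsigma)\,dx$ equals the increment given by (2.2) and (2.5) for the test function $\theta(\xi)b^\varsigma(x,s)$, plus

$$
\frac12\int_0^t\!\!\int b'(U^\varsigma)\sum_k\big|\rho_\varsigma*(\theta(u)Z_u^k)\big|^2 .
$$

As $\varsigma\to0$, we have $b^\varsigma\to b(U)$ boundedly and in $L^2(\Omega\times(0,T);H^1)$. Also

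$$
\tfrac12\sum_k|Z_u^k|^2-J_u\cdot\nabla u=R_u-\Phi'(u)|\nabla u|^2 .
$$

Consequently the $ds$ and $dB$ terms converge to those of (2.2) for $\phi=\theta\,b(\Theta)$, minus $\int\theta^2b'(\Theta)\,dm_u$.

For this $\phi$ we have $\langle\chi_u,\phi\rangle=\int\mathsf b(U)\,dx$ and $\phi'=\theta'b(\Theta)+\theta^2b'(\Theta)$. Subtracting the two formulas gives

$$
\begin{aligned}
&\int\theta^2b'(\Theta)\,d(q_0-m_u)+\int\theta(\psi_+)\big(b(\Theta(\psi_+))-b^\varsigma\big)d\nu^++\int\theta(\psi_-)\big(b^\varsigma-b(\Theta(\psi_-))\big)d\nu^-\\
&\qquad=\int\big(b^\varsigma-b(\Theta)\big)\theta'\,dq_0+o(1)\ \le\ \|b\|_\infty\int|\theta'|\,dq_0+o(1),
\end{aligned} \tag{5.2}
$$

where $o(1)\to0$ in probability as $\varsigma\to0$.

By Step 2, the constraint $\psi_-\le u\le\psi_+$ holds at every time. Since the obstacles are uniformly continuous, the integrands against $\nu^\pm$ are bounded below by a constant that tends to zero with $\varsigma$. Thus

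$$
\int\theta^2b'(\Theta)\,d(q_0-m_u)\le\|b\|_\infty\int|\theta'|\,dq_0 .
$$

By (5.1) and Fatou's lemma, $q_0=m_u$.

To prove (1.5), put $\bar u^\varsigma=\rho_\varsigma*\rho_\varsigma*(u\wedge M)$. We have $r-\beta\le\Theta(r)\le r$ on $[0,M]$, and $b(r)\ge r\wedge M$. Hence $b^\varsigma\ge\bar u^\varsigma-\beta$. If $\psi_+$ is finite, then also $b^\varsigma\le\bar u^\varsigma$. Insert these bounds in (5.2). Let $\varsigma\to0$, and then $\beta\to0$ and $N\to\infty$. Using (5.1), we obtain

$$
\int(\psi_+-\bar u^\varsigma)\,d\nu^++\int(\bar u^\varsigma-\psi_-)\,d\nu^-\to0\quad\text{in probability}.
$$

For $|x-y|\le2\varsigma$, the quantities $\pm(\psi_\pm(x,s)-u(y,s)\wedge M)$ are nonnegative up to an error that tends to zero uniformly. Moreover $\rho_\varsigma*\rho_\varsigma\ge c\varsigma^{-d}\mathbf 1_{B_{c\varsigma}}$. This proves (1.5) on $[0,t]$. Since $\nu^\pm$ are finite, it holds on $Q_T$.

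Finally, with $q_0=m_u$, formulas (2.2) and (2.5) show that $u$ determines the measure

$$
\delta_0(\xi-\psi_+)\nu^+-\delta_0(\xi-\psi_-)\nu^-\quad\text{on }\{\xi>0\}.
$$

The two graphs are disjoint, and $\nu^-(\{\psi_-=0\})=0$ by (5.1). So $u$ determines $\nu^\pm$. This proves (ii).

**Step 4: the converse.** Let $u$ be the solution and let $v$ be as in (iii). Proposition 3.1(ii), applied to the pair $(v,u)$, gives $v\le u$.

If $\psi_+$ is finite, then $u$ is bounded. We may exchange the two processes and obtain $u=v$. If $\psi_+\equiv\infty$, then $K_u^+=K_v^+=0$. The mass balance gives $K_v^-\le K_u^-$, and (4.4) yields $u=v$.

In both cases, Step 3 shows that the reflection measures and the kinetic measures also agree. ∎

## Appendix A. Auxiliary lemmas

**Lemma A.1.** *Let $w\ge0$ be progressively measurable. Then $\mathcal R(\varphi_\beta';w)\to0$ in $L^1(\Omega)$ as $\beta\to0$. If $\sigma^*(w)\in L^2(\Omega\times Q_T)$, then also $\mathcal R(\zeta_N';w)\to0$ in $L^1(\Omega)$ as $N\to\infty$.*

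*Proof.* For small $\beta$,

$$
\varphi_\beta'(w)\sigma^2(w)\le C\mathbf 1_{\{\beta/2\le w\le\beta\}},\qquad\Big|\int_0^w\varphi_\beta'\sigma\sigma'\Big|\le\sup_{(0,\beta]}|\sigma\sigma'|,\qquad\Big|\int_0^w\varphi_\beta'\sigma\Big|\le\sigma^*(\beta).
$$

The first claim follows from Assumption 2.1(3), dominated convergence and Itô's isometry.

For the second claim, integration by parts gives

$$
2\int_0^w\zeta_N'\sigma\sigma'=\zeta_N'(w)\sigma^2(w)-\int_0^w\zeta_N''\sigma^2 .
$$

So the $ds$ integrand in (2.4) is bounded by $C\sigma^*(w)^2\mathbf 1_{\{w>N\}}$. The same bound holds for $|\int_0^w\zeta_N'\sigma|^2$. We conclude as before. ∎

**Lemma A.2 (Stability).** *Let $(u^n,q^n,K^{+,n},K^{-,n})$ be kinetic processes with $\sup_n\mathbb EK^{\pm,n}(T-)<\infty$. Suppose that $u_0^n\to u_0$ in $L^1(\Omega\times\mathbb T^d)$ and $u^n\to u$ in $L^1(\Omega\times Q_T)$. Suppose also that $K^{\pm,n}\to K^\pm$ almost everywhere, with $K^\pm$ as in Definition 2.2. Then $(u,q,K^+,K^-)$ is a kinetic process for some $q$.*

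*Proof.* Let $0\le\vartheta\in C_c^\infty(0,\infty)$, and take $\phi=-\int_\xi^\infty\vartheta$ in (2.2). This gives

$$
\mathbb E\int\vartheta\,dq^n\le C_\vartheta\big(1+\mathbb EK^{+,n}(T-)\big).
$$

Since $q^n\ge m_{u^n}$ and $\Phi'>0$, each truncation of $u^n$ is bounded in $L^2(\Omega\times(0,T);H^1)$. So $u$ satisfies item 1 of Definition 2.2.

By (2.1) and Itô's isometry, every term of (2.2) other than the $q^n$ term converges in measure on $\Omega\times(0,T)$. Pass to a subsequence along which $u^n\to u$ almost everywhere and these terms converge almost everywhere, for $\phi$ in a countable dense family.

We use Komlós' theorem [K]. It states that a bounded sequence in $L^1(\Omega)$ has a subsequence all of whose subsequences converge almost surely in the Cesàro sense to the same limit. Apply it to $\int\gamma\,dq^n$ for a countable dense family of continuous compactly supported $\gamma$, and diagonalize. The Cesàro means of a subsequence of $q^n$ then converge vaguely, almost surely, to an adapted Radon measure $q$.

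Their integrals over $[0,t]$ converge whenever $q$ does not charge the time $t$. Averaging (2.2) over the subsequence therefore gives (2.2) for the limit.

It remains to show that $q\ge m_u$. For smooth compactly supported $\gamma(x,\xi,t)\ge0$ and a smooth vector field $b(x,t)$,

$$
\int\gamma\,dq^n\ge\int_{Q_T}\gamma(x,u^n,t)\,\Phi'(u^n)\big(2b\cdot\nabla u^n-|b|^2\big).
$$

By (2.1), the right side converges almost surely to the same expression for $u$. Taking Cesàro means, and then the supremum over a countable dense set of fields $b$, gives $\int\gamma\,dq\ge\int\gamma\,dm_u$. ∎
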